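\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}_2}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\sph}{{\mathbb S}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\WW}{{\mathbb W}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\veps}{\varepsilon}
\newcommand{\wt}{\widetilde}
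\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\sc #1}}

\begin{document}
\title[Analytic homeomorphisms of exotic spheres]{Real analytic homeomorphisms\\ from exotic spheres onto the standard sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every homotopy sphere of dimension $n\geq5$ maps onto $\sph^n$ by a $C^\infty$ homeomorphism with at most one critical point. The usual construction is infinitely flat at that point, and whether it has an analytic counterpart is a basic case of a problem of Funar. We prove: {\em if $n\geq6$ is even and not a power of $2$, then every homotopy $n$-sphere maps onto $\sph^n$ by a real analytic (even Nash) homeomorphism with at most one critical point}. In every dimension $n\geq5$ the same holds for the spheres in $bP_{n+1}+2\Theta_n$, which include all exotic $7$-spheres. Thus an analytic homeomorphism between closed manifolds does not force them to be diffeomorphic. As an application, we answer Funar's problem affirmatively in codimension at most two when the source has dimension $7$ or one of the even dimensions above.
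\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Many constructions of differential topology carry over to the real analytic category by approximation, because they only involve open conditions. This fails for constructions that hide a singularity behind a flat function. A classical example is the map from an exotic sphere onto the standard one obtained by coning a diffeomorphism of the equator and flattening the cone at its vertex. In this article we replace the flattened cone by a polynomial germ.

An {\em analytic homeomorphism} is a real analytic map that is a homeomorphism. No regularity is required of its inverse. A {\em Nash manifold} is a semialgebraic analytic submanifold of a Euclidean space, and a {\em Nash map} is an analytic map with semialgebraic graph. We refer to \cite{bcr} for these notions and for regular maps between real algebraic sets.

Throughout, $n\geq5$. We write $\Theta_n$ for the finite abelian group of oriented homotopy $n$-spheres and $bP_{n+1}$ for the subgroup of those bounding parallelizable manifolds \cite{km}. A germ $f:(\R^n,0)\to(\R^n,0)$ is {\em admissible} if it is an orientation preserving homeomorphism germ and a $C^\infty$ local diffeomorphism off the origin. Such a germ determines the homotopy sphere
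$$
\Sigma(f):=D\cup_{f|_{\partial D}}\big(\sph^n\setminus f(\Int D)\big),
$$
where $\sph^n=\R^n\cup\{\infty\}$ and $D$ is a small closed disc around the origin. Our object of study is the set
$$
\Aa_n:=\{\Sigma(f):\ f\text{ is an admissible polynomial germ}\}\subset\Theta_n,
$$
which is a subgroup by Lemma \ref{germs}.

\subsection{State of the art}
Two lines of earlier work are closest to ours.

\subsubsection*{Maps with finitely many critical points}
Smooth homeomorphisms with critical points were studied by Scharlemann and Siebenmann \cite{ss}. More generally, let $M^n$ and $N^p$ be closed connected manifolds with $n\geq p\geq2$, and let $\varphi(M,N)$ be the least number of critical points of a smooth map $M\to N$. Define $\varphi_\omega(M,N)$ in the same way using analytic maps. Define $\varphi_c(M,N)$ using smooth maps whose critical points are {\em cone-like}, that is, have a conical neighborhood in their fiber. One has $\varphi\leq\varphi_c\leq\varphi_\omega$, and $\varphi=\varphi_c$ if $n-p\leq2$ by work of Church and Timourian, see \cite[\S1]{fu}.

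Extending his work with Andrica \cite{af}, Funar proved \cite[Thm.1.1]{fu}: {\em if $6\leq n\leq2p-1$, $(n,p)\neq(8,5),(16,9)$ and $\varphi_c(M,N)$ is finite, then $M$ is the connected sum of a smooth fiber bundle over $N$ and a homotopy sphere}. He then asked \cite[Problem 3.1]{fu} whether the finiteness of $\varphi$ implies that of $\varphi_c$ and $\varphi_\omega$, and whether the three numbers are always equal. For an exotic sphere $\Sigma$ one has $\varphi(\Sigma,\sph^n)=1$, so the problem includes the question of whether $\varphi_\omega(\Sigma,\sph^n)$ is finite. We know of no earlier answer for any exotic sphere.

\subsubsection*{Polynomial singularities with prescribed link}
Looijenga \cite{lo} realized fibered links with antipodal symmetry by polynomial isolated singularities. For an arbitrary fibered link his method realizes a connected sum of two copies. The subgroup $2\Theta_n$ below comes from this doubling idea. The difficulty is to reach the homotopy spheres that are not doubles.

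\subsection{Main results}
The following three theorems are proved in Section \ref{s5}.

\begin{thm}[Even dimensions]\label{thm1}
If $n\geq6$ is even and is not a power of $2$, then $\Aa_n=\Theta_n$.
\end{thm}

\begin{thm}[Arbitrary dimensions]\label{thm2}
For each $n\geq5$ one has $bP_{n+1}+2\Theta_n\subset\Aa_n$. In particular, $\Aa_7=\Theta_7\cong\Z/28$.
\end{thm}

\begin{thm}[Analytic and Nash homeomorphisms]\label{thm3}
Let $M$ and $N$ be closed connected analytic (resp.\ Nash) $n$-manifolds such that $M$ is diffeomorphic to $N\#\Sigma$ for some $\Sigma\in\Aa_n$. Then there is an analytic (resp.\ Nash) homeomorphism $M\to N$ with at most one critical point.
\end{thm}

Theorem \ref{thm1} has two ingredients. First, a gluing diffeomorphism can be realized by a polynomial germ if it commutes with a suitable involution that is defined only {\em near an embedded projective space} (Theorem \ref{real}). Second, the Kahn--Priddy theorem and surgery provide gluing diffeomorphisms of this kind.

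\subsection{Applications and further developments}
The theorems cover Milnor's spheres, Kervaire's spheres, and Hitchin's spheres of dimension $8j+2$, which have no metric of positive scalar curvature \cite{hi}. Each of them maps onto the standard sphere by a Nash homeomorphism. We also obtain the following.

\begin{cor}[Funar's problem]\label{cor1}
Let $n=7$, or let $n\geq6$ be even and not a power of $2$. Let $M^n$ and $N^p$ be closed connected analytic manifolds with $p\leq n\leq2p-1$. Then $\varphi_\omega(M,N)=\varphi_c(M,N)$. If $n-p\leq2$, both numbers equal $\varphi(M,N)$.
\end{cor}

\begin{cor}\label{cor2}
There are a polynomial map $f:\R^7\to\R^7$ and a closed ball $D$ centered at the origin such that $f$ is injective on $D$ and has positive Jacobian on $D\setminus\{0\}$, but $f|_D$ is not a $C^1$ limit of smooth maps with nowhere vanishing Jacobian.
\end{cor}

We do not determine $\Aa_n$ in general when $n$ is odd or a power of $2$. In those dimensions we only prove Theorem \ref{thm2}, by which $\Theta_n/\Aa_n$ is an elementary abelian $2$-group.

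\begin{quest}
Is $\Aa_n=\Theta_n$ for every $n\geq5$?
\end{quest}

\subsection*{Structure of the article}
Section \ref{s2} collects the formal properties of $\Sigma(f)$. Section \ref{s3} constructs the polynomial germs. Section \ref{s4}, which is independent of it, contains the surgery. The main results are proved in Section \ref{s5} and the corollaries in Section \ref{s6}.

\section{Admissible germs}\label{s2}

Let $c$ be a chart centered at a point of an $n$-manifold $N$ and let $f$ be admissible. Denote by $N_f$ the smooth manifold obtained by using $f^{-1}\circ c$ as a chart at that point and keeping the old structure elsewhere. In these charts the identity map $N_f\to N$ is $f$. We have $(\sph^n)_f=\Sigma(f)$. The modification takes place inside a coordinate disc, so
\begin{equation}\label{sum}
N_f\cong N\#\Sigma(f).
\end{equation}

\begin{lem}\label{germs}
Let $f,g$ be admissible germs.
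\begin{itemize}
\item[(i)] $\Sigma(f\circ g)=\Sigma(f)+\Sigma(g)$. Hence $\Aa_n$ is a subgroup of $\Theta_n$.
\item[(ii)] $\Sigma(f)$ depends only on the smooth isotopy class of the embedding $f|_{\partial D}$.
\item[(iii)] If $f$ maps each ray from the origin into itself, then $\Sigma(f)=0$.
\end{itemize}
\end{lem}
\begin{proof}
Statement (i) follows from $(N_f)_g=N_{f\circ g}$, from \eqref{sum} and from the finiteness of $\Theta_n$. Statement (ii) follows from isotopy extension. In (iii), take $D$ round. Linear interpolation is then an isotopy from $f|_{\partial D}$ to the inclusion.
\end{proof}

Put $m:=n-1$. A compactly supported diffeomorphism $\psi$ of $\R^m$ extends to $\sph^m$ and defines a twisted sphere $\Sigma_\psi:=D^n\cup_\psi D^n$. By the $h$-cobordism theorem every element of $\Theta_n$ has this form. As $\Aa_n$ is a group, sign conventions will play no role.

\section{Polynomial realization of symmetric diffeomorphisms}\label{s3}

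\subsection{Models}
We identify $\RP^k$ with the set of rank one orthogonal projectors $\Pi$ in the space $\Sym_{k+1}$ of symmetric matrices. The tautological line bundle and its pullbacks are denoted by $L$. We write the points of $\R^n$ as $(x,t)\in\R^m\times\R$, and we regard $\R^m$ as the chart $\theta=x/t$ of $\RP^m$.

A {\em model} consists of the following data, where $k\geq0$:
\begin{itemize}
\item a non-singular algebraic subset $Y$ of $\RP^m$ that is contained in $\R^m$, and a biregular map $\rho:\RP^k\to Y$;
\item an orthogonal splitting $\nu=\nu_-\oplus\nu_+$ of the normal bundle of $\rho$ in $\R^m$ such that the orthogonal projectors $P_\pm(\Pi)$ onto the fibers of $\nu_\pm$ are regular in $\Pi$.
\end{itemize}
The total space of $\nu$ is
$$
E:=\{(\Pi,a,b):\ \Pi\in\RP^k,\ a\in\nu_-(\Pi),\ b\in\nu_+(\Pi)\},
$$
with the metric induced by $\EE:=\Sym_{k+1}\times\R^m\times\R^m$. We extend $\rho$ and $P_\pm$ to regular maps on $\Sym_{k+1}$. For $p=(\Pi,a,b)\in\EE$ and $t\neq0$ we set
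$$
e(p):=\rho(\Pi)+a+b,\qquad\iota(p):=(\Pi,-a,b),\qquad\delta_t(p):=(\Pi,|t|^{1/2}a,tb).
$$

\begin{defn}
A diffeomorphism $\psi$ of $E$ is {\em symmetric} if it commutes with $\iota$ and there is a smooth family of linear isometries $J_p:L_p\to L_{\psi(p)}$ with $J_{\iota(p)}=J_p$, such that $\psi(p)=p$ and $J_p=\id$ outside a compact subset of $E\setminus\{a=0\}$.
\end{defn}

For small $t>0$, the map $e\circ\delta_t$ embeds in $\R^m$ a disc bundle containing the support of $\psi$. This turns $\psi$ into a compactly supported diffeomorphism of $\R^m$, well defined up to isotopy. Thus $\Sigma_\psi$ is defined.

\begin{thm}[Polynomial realization]\label{real}
If $\psi$ is a symmetric diffeomorphism of a model, then $\Sigma_\psi\in\Aa_n$.
\end{thm}

The idea is to find a single rational family of diffeomorphisms of $\R^m$ that looks like $\delta_t\psi\delta_t^{-1}$ for $t>0$ and like the identity for $t<0$. The symmetry removes the square root in $\delta_t$. The family degenerates at $t=0$, so we make the approximation errors vanish to high order along $Y$. The same device preserves degenerating inequalities in relative Nash approximation, see \cite[II.5.2]{sh} and the proof of \cite[Thm.1.2]{cf}.

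\begin{lem}\label{jets}
For each $j\geq1$ there is a regular map $\tau:\RP^m\to\EE$ such that $\tau\circ e|_E-\id_E$ vanishes to order $j$ along the zero section of $E$.
\end{lem}
\begin{proof}
Write $\Rr(\cdot)$ for rings of regular functions. Let $I\subset\Rr(\RP^m)$ and $I'\subset\Rr(E)$ be the ideals of $Y$ and of the zero section. Since $\rho$ is biregular, $\Rr(E)=e^*\Rr(\RP^m)+I'$. The map $e|_E$ is a local diffeomorphism along the zero section, so $I'=(e^*I)\Rr(E)+I'^2$. Indeed, this holds at every point of $E$, and all maximal ideals of $\Rr(E)$ are points. The two equalities give $I'^i=e^*(I^i)+I'^{i+1}$ for all $i$. Hence $\Rr(E)=e^*\Rr(\RP^m)+I'^j$, and we apply this to the coordinate functions.
\end{proof}

\subsection{Proof of Theorem \ref{real}}
We proceed in six steps.

\step{Step 1. Encoding $\psi$ by a vector valued function.}
Let $Z$ be the vector space of triples $z=(H,M,c)$, where $H$ and $M$ are square matrices of sizes $k+1$ and $m$, and $c\in\R^m$. For $p=(\Pi,a,b)\in\EE$ define
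\begin{gather*}
d:=1+\tr\big((1+H)\Pi(1+H)^T-\Pi\big),\qquad\Pi':=d^{-1}(1+H)\Pi(1+H)^T,\\
z\cdot p:=\big(\Pi',\,P_-(\Pi')(a+Ma),\,P_+(\Pi')(b+c)\big),
\end{gather*}
whenever $d\neq0$. Put $z_t:=(H,M,tc)$. For $p\in E$ we have
\begin{equation}\label{action}
z\cdot p\in E,\qquad0\cdot p=p,\qquad\delta_t(z\cdot p)=z_t\cdot\delta_t(p).
\end{equation}

Let $\WW:=\Sym_m\times\R^m\times\R$ and $w_\pm(p):=(\pm aa^T,b,0)\in\WW$. Write $\br{w}:=(1+|w|^2)^{1/2}$ and $\br{p}:=\br{w_\pm(p)}$. On $E$, both $|p|$ and $\|Dw_\pm(p)\|$ are $O(\br{p})$. To a function $h:\Sym_{k+1}\times\WW\to Z$ we associate the two maps
$$
\psi_h^\pm(p):=h(\Pi,w_\pm(p))\cdot p,\qquad p\in E.
$$
We claim: {\em there is a smooth compactly supported $h_0$ such that $\psi^+_{h_0}=\psi$ and $\psi^-_{h_0}=\id$, with $d=1$ in both formulas}.

If $a\neq0$ and $\psi(p)=(\Pi',a',b')$, put
$$
z(p):=\big(J_p\Pi-\Pi,\ (a'-a)a^T/|a|^2,\ b'-b\big).
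$$
Then $d=1$ and $z(p)\cdot p=\psi(p)$. The function $z(p)$ is $\iota$-invariant and has compact support. The map $p\mapsto(\Pi,w_+(p))$ embeds $(E\setminus\{a=0\})/\iota$ as a closed submanifold of the open set where the $\Sym_m$-component has positive trace. Extend $z(p)$ to a smooth function $h_0$ with compact support in this open set. This proves the claim.

\step{Step 2. Regular tubular coordinates.}
Let $\tau=(\Pi,A,B)$ be given by Lemma \ref{jets} with $j=13$. Let $F$ be a regular function on $\RP^m$ with zero set $Y$ that vanishes there to order at least $13$. The regular map
$$
W:=(AA^T,B,F):\RP^m\to\WW
$$
has zero set $Y$. Being smooth on $\RP^m$, the maps $\tau$ and $W$ are bounded and have bounded derivatives on $\R^m$.

Let $s(\theta)$ be the distance from $\theta$ to $Y$. Choose $0<r<1$ such that $\{s\leq2r\}$ is a tubular neighborhood of $Y$, and put $U:=\{s\leq r\}$. On $U$ we have the exact tubular coordinates $\tau^0=(\Pi^0,A^0,B^0):=e^{-1}$ and the map $W^0:=(A^0(A^0)^T,B^0,0)$. For $\lambda\in[0,1]$ put $\tau^\lambda:=(1-\lambda)\tau^0+\lambda\tau$, and define $W^\lambda$ likewise. Note that $|W^0|\geq s^2/\sqrt2$. After shrinking $r$ we have on $U$:
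\begin{equation}\label{flat}
\begin{gathered}
\tau-\tau^0,\ W-W^0\text{ and their first derivatives are }O(s^{12}),\\
|W^\lambda|\geq s^2/2.
\end{gathered}
\end{equation}
Outside $U$, the function $|W|$ has a positive lower bound.

\step{Step 3. Rational approximation of $h_0$.}
Let ${\mathcal B}\subset\Sym_{k+1}$ be a closed ball containing $\Pi(\RP^m)$, and let $\eta>0$. By stereographic projection, $\br{w}^6h_0$ is a smooth function on the product of ${\mathcal B}$ and the sphere $\WW\cup\{\infty\}$. Approximate it there by a polynomial map in the $C^2$ norm, and divide by $\br{w}^6$. We obtain
$$
h_1(\Pi,w)=P(\Pi,w)/\br{w}^{2l},
$$
where $P$ is a polynomial map of degree less than $2l$ in $w$, such that
$$
|D^\alpha(h_1-h_0)|\leq\eta\br{w}^{-6}\quad\text{on ${\mathcal B}\times\WW$ for }|\alpha|\leq2.
$$
From now on $h$ is any point of the segment from $h_0$ to $h_1$. All estimates are uniform along this segment.

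The expression $z\cdot p$ is smooth in $(z,\Pi)$ and affine in $(a,b)$. So, for small $\eta$, we have $d\geq3/4$ in the definition of $\psi_h^\pm$, and $\psi_h^\pm-\psi_{h_0}^\pm$ and its derivative are $O(\eta\br{p}^{-4})$. We fix $\eta$ so small that the maps $\psi^\pm:=\psi_h^\pm$ are local diffeomorphisms of $E$ with
\begin{equation}\label{psi}
\begin{gathered}
\|(D\psi^\pm)^{-1}\|=O(1),\\
|\psi^\pm(p)-p|+\|D_p\psi^\pm-1\|=O(\br{p}^{-4}).
\end{gathered}
\end{equation}
Here $1$ is the inclusion of $T_pE$ in $\EE$.

\step{Step 4. An admissible rational germ.}
For $\theta\in\R^m$ and small $t\neq0$ define
$$
u(\theta,t):=e(z_t\cdot\tau(\theta))-e(0\cdot\tau(\theta)),\qquad z:=h(\Pi(\theta),W(\theta)/t).
$$
On $U$, define $u^\lambda$ in the same way from $\tau^\lambda$ and $W^\lambda$. Put $\phi_t:=\id+u(\cdot,t)$ and $\phi_t^0:=\id+u^0(\cdot,t)$. If $\tau^0(\theta)=\delta_t(p)$, then $W^0(\theta)/t=w_\pm(p)$, where $\pm$ is the sign of $t$. By \eqref{action},
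\begin{equation}\label{conj}
\phi_t^0=e\circ\delta_t\circ\psi^\pm\circ\delta_t^{-1}\circ\tau^0\quad\text{on }U.
\end{equation}
We claim: {\em for small $|t|$ one has $d\geq1/2$ in all these formulas, and}
\begin{equation}\label{error}
u-u^0=O(|t|^3)\ \text{ on }U,\qquad u=O(|t|^3)\ \text{ off }U,
\end{equation}
{\em with the same bounds for the first derivatives in $(\theta,t)$}.

Let $G(z,\tau,t)$ be a function that vanishes for $z=0$ and is smooth near the closure of the set of arguments that occur. Evaluate it on the data with parameter $\lambda$. Differentiate once in $\lambda$ and at most once more in $(\theta,t)$. Each resulting term is bounded by a product of three factors:
\begin{itemize}
\item $O(s^{12})$, which comes from the derivative in $\lambda$ and \eqref{flat};
\item $O(\br{W^\lambda/t}^{-6})$, because the term contains a derivative of $h$ of order one or two, or else a factor that is $O(|z|)$;
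\item $|t|^{-3}$, which accounts for the derivatives of $W^\lambda/t$.
\end{itemize}
By \eqref{flat}, $s^{12}\br{W^\lambda/t}^{-6}\leq(2|t|)^6$. So each term is $O(|t|^3)$, and we integrate in $\lambda$. Off $U$ we use instead that $\br{W/t}^{-6}=O(t^6)$. Applying this to the polynomial $G=d-1$ gives $d\geq1/2$. We may then apply it to the function that defines $u$, and the claim follows.

By \eqref{psi}, $\delta_t\psi^\pm(p)-\delta_t(p)$ has fiber components of size $O(|t|^{1/2})$. So in \eqref{conj} the map $e$ is evaluated inside the tube of radius $2r$. As $\|\delta_t\|\leq1$ and $\|\delta_t^{-1}\|\leq|t|^{-1}$, we get $\|(D\phi_t^0)^{-1}\|=O(|t|^{-1})$. By \eqref{error} there is $\veps>0$ such that, for $0<|t|<\veps$, the map $\phi_t$ is a local diffeomorphism with
\begin{equation}\label{inverse}
\|(D\phi_t)^{-1}\|=O(|t|^{-1}).
\end{equation}
It is proper because $u$ is bounded. Hence it is a diffeomorphism of $\R^m$.

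Define $\Phi$ on $\R^m\times(-\veps,\veps)$ by
$$
\Phi(x,t):=(t\phi_t(x/t),t)=(x+tu(x/t,t),t),\qquad\Phi(x,0):=(x,0).
$$
It is a continuous bijection, hence a homeomorphism by invariance of domain. Near a point $(x,0)$ with $x\neq0$ we have $W([x:t])\neq0$. There $h_0(\Pi,W/t)=0$, while
\begin{equation}\label{z}
h_1(\Pi,W/t)=\frac{t^{2l}P(\Pi,W/t)}{(t^2+|W|^2)^l}
\end{equation}
is smooth and vanishes for $t=0$. So $\Phi$ is smooth near such a point, and its derivative at the point is the identity. Thus $\Phi$ is admissible.

We claim: $\Sigma(\Phi)=\pm\Sigma_\psi$. By Lemma \ref{germs}(ii) we may take $h=h_0$. For small $|t|$, both $u$ and $u^0$ are then supported in $\{s\leq r/2\}$. By \eqref{error}, the segment from $u$ to $u^0$ also yields admissible maps, so we may replace $u$ by $u^0$. The resulting map preserves a cylinder $\{|x|\leq C\veps',\ |t|\leq\veps'\}$, with $C$ large and $\veps'$ small. On the boundary it is the identity outside a compact subset of the interior of the top face. On that face it is a copy of $\psi$, by \eqref{conj}. Taking for $D$ this cylinder with rounded corners proves the claim.

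\step{Step 5. The pullback of the radial vector field.}
Now let $h=h_1$, and let $\xi$ be the pullback under $\Phi$ of the radial (Euler) vector field of $\R^n$. In the coordinates $(\theta,t)$ the radial field is $t\partial_t$, so
$$
\xi=t\partial_t+\zeta,\qquad\zeta:=-t(D\phi_t)^{-1}\partial_t\phi_t.
$$
We claim:
\begin{equation}\label{zeta}
|\zeta|=O(1),\qquad\min\{s,1\}^2|\zeta|=O(|t|),\qquad|\zeta W|=O(|t|).
\end{equation}
Off $U$ this follows from \eqref{error}. On $U$, define $\zeta^0$ from $\phi^0_t$ in the same way. In the coordinates $(p,t)$, where $\theta=e(\delta_t(p))$, the radial field is $t\partial_t-\ell$, with $\ell(p):=(0,a/2,b)$. By \eqref{conj},
$$
\zeta^0=D(e\circ\delta_t)(v),\qquad v:=\ell-(\psi^\pm)^*\ell.
$$
Since $\ell$ is linear,
$$
D\psi^\pm(v)=(D\psi^\pm-1)\ell(p)-\ell(\psi^\pm(p)-p).
$$
By \eqref{psi}, $v$ and $\zeta^0$ are $O(\br{p}^{-3})$. As $\br{p}\geq s^2/(2|t|)$, we get $s^2|\zeta^0|=O(|t|)$. Also $\zeta^0W^0=t\,Dw_\pm(v)=O(|t|)$, so $\zeta^0W=O(|t|)$ by \eqref{flat}. Finally, \eqref{error} and \eqref{inverse} give
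$$
\zeta-\zeta^0=(D\phi_t)^{-1}\big((D\phi^0_t-D\phi_t)\zeta^0-t\partial_t(u-u^0)\big)=O(t^2).
$$
This proves \eqref{zeta}.

\step{Step 6. Clearing denominators.}
Call a function $f$ {\em tame} if, on a punctured neighborhood of $0\in\R^n$, it is smooth, has no zeros and $\xi\log|f|$ is bounded. By continuity it suffices to check the bound for $t\neq0$. Let $\Oo$ be the ring of quotients of polynomials in $(x,t)$ by tame polynomials. A tame element of $\Oo$ is a unit of $\Oo$. We claim: {\em the components of $\Phi$ belong to $\Oo$}.

A form $Q$ without non-trivial real zeros is tame. Indeed,
$$
\xi\log|Q|=\deg Q+\zeta\log|Q(\theta,1)|,
$$
and $\log|Q(\theta,1)|$ has bounded gradient. So $\Oo$ contains all regular functions on $\RP^m$, including the components of $\tau$ and $W$. The function $t^2+|W|^2$ has no zeros off the origin, and it is tame by \eqref{zeta}. Hence $z=h_1(\Pi,W/t)$ has components in $\Oo$, by \eqref{z}.

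By \eqref{zeta}, $\xi(W/t)=O(\br{W/t})$. Thus $z$, $\tau$ and $t$ are bounded and have bounded $\xi$-derivatives. Since $d\geq1/2$, it follows that $d$ is tame. Hence $\Pi'$ has components in $\Oo$, is bounded and has bounded $\xi$-derivative. The remaining denominators in $u$ are those of $\rho$ and $P_\pm$. They are nowhere vanishing polynomials evaluated at $\Pi$ or $\Pi'$, so they are tame too. This proves the claim.

Choose a tame polynomial $Q_0$ such that $Q_0\Phi$ is polynomial. Let $F_0\geq0$ be a form of degree $2j$ whose zero set in $\RP^m$ is $Y$, and put $R:=t^{2j}+F_0$. Then $R>0$ off the origin. The gradient of $\log(1+F_0(\theta,1))$ is $O(\min\{s,1\})$, so \eqref{zeta} gives
$$
\xi\log R=2j+\zeta\log(1+F_0(\theta,1))=2j+O(|t|^{1/2}).
$$
Therefore, for a large integer $i$, the polynomial $Q:=Q_0^2R^i$ satisfies $Q>0$ and $\xi Q>0$ on a punctured neighborhood of the origin.

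The polynomial map $Q\Phi$ equals $\kappa\circ\Phi$, where $\kappa(X):=Q(\Phi^{-1}(X))\,X$. The scalar factor in $\kappa$ is positive and has positive radial derivative. So $\kappa$ is admissible and maps each ray into itself. Hence $Q\Phi$ is an admissible polynomial germ, and Lemma \ref{germs} gives $\Sigma(Q\Phi)=\Sigma(\Phi)=\pm\Sigma_\psi$.\qed

\section{Framed manifolds with fundamental group of order two}\label{s4}

In this section $n=2q\geq6$ and $k:=q-1$. Framings are stable, and a tilde denotes a double cover. We write $T$ for its deck transformation and $\Lambda:=\Z[T]/(T^2-1)$.

\subsection{Tools}
We use the following known results.

\smallskip\noindent(A) {\em The Kahn--Priddy theorem} \cite{kp}. The transfer from the reduced group $\pi_n^s(\RP^\infty)$ to $\pi_n^s$ is onto the $2$-primary part. Geometrically, every framed bordism class of $2$-power order is represented by a double cover of a framed null-bordant manifold.

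\smallskip\noindent(B) {\em Surgery} \cite[\S5 and Thm.13A.1]{wa}. Let $X^{2q}$ be framed with $\pi_1(X)=\Z/2$. The group $\pi_q(X)$ carries an intersection form $\lambda$ with values in $\Lambda$ and a self-intersection form $\mu$. A class $x$ with $\mu(x)=0$ can be killed by a framed surgery. If $q$ is even, $\mu$ takes values in $\Lambda$ and $\lambda(x,x)=2\mu(x)$. If $q$ is odd, $\mu$ takes values in $\Lambda/2\Lambda$. The Whitehead group of $\Z/2$ vanishes. The signatures of a form and of its quotient by $T$, divided by $8$, give $L_0(\Lambda)\cong\Z^2$. The Arf invariant of the quotient gives $L_2(\Lambda)\cong\Z/2$.

\smallskip\noindent(C) {\em The Kervaire form} \cite{bd,bn}. For $q$ odd, the Kervaire form of a closed framed manifold $X^{2q}$ is
$$
Q_X(u)=[X,u]\in\pi^s_{2q}(K(\F,q))\cong\Z/2,\qquad u\in H^q(X;\F).
$$
The non-zero element of this reduced group is detected by the functional operation $Sq^{q+1}$. On the dual of a compatibly framed immersed sphere, $Q_X$ counts double points. The Kervaire invariant of $X$ is the Arf invariant of $Q_X$.

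\smallskip\noindent(D) {\em Browder's theorem in its Kahn--Priddy form} (see \cite{ec}, \cite[\S1.8]{sn} and compare \cite{jr}). Let $q+1$ be a power of $2$. The transfer of $\alpha\in\pi_{2q}^s(\RP^\infty)$ has Kervaire invariant one if and only if $Sq^{q+1}$ is non-zero on the class of degree $q$ in the mapping cone of $\alpha$.

\smallskip
The next lemma is in the spirit of \cite{ec,jr}.

\begin{lem}\label{kerv}
Let $q$ be odd, let $X^{2q}$ be closed and framed, and let $w\in H^1(X;\F)$. If the double cover defined by $w$ has Kervaire invariant zero, then $Q_X(w^q)=0$.
\end{lem}
\begin{proof}
If $q+1$ is a power of $2$, apply (C) and (D). Suppose it is not.

Let $D_2$ be the quadratic construction and ${\rm P}$ the external square in cohomology. By the metastable EHP sequence \cite{mg}, the stable James--Hopf invariant maps $\pi_{2q}^s(K(\F,q))$ isomorphically onto the bottom homotopy group of $D_2K(\F,q)$. By naturality, $Q_X(w^q)$ is the value of ${\rm P}(w^q)={\rm P}(w)^q$ on a stably spherical homology class of $D_2\RP^\infty$. As $\RP^\infty=MO(1)$, the class ${\rm P}(w)$ is the Thom class of a plane bundle. So it is pulled back from the Thom class $U\in H^2(MO(2);\F)$.

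Call a class {\em hit} if it is a sum of classes $Sq^jf$ with $j>0$. Hit classes vanish on stably spherical classes, so it suffices to show that $U^q$ is hit. Squares of positive degree are hit, and the Cartan formula gives
$$
U(Sq^jf)^2=Sq^{2j}(Uf^2)+(U\,Sq^{j-1}f)^2.
$$
Hence $U^{2c+1}$ is hit whenever $U^c$ is. Since $q+1$ is not a power of $2$, the number $q$ arises from a positive even number by iterating $c\mapsto2c+1$.
\end{proof}

\subsection{Cores}
Let $X^{2q}$ be closed, connected and framed. A submanifold $K\cong\RP^k$ of $X$ is a {\em core} if $\pi_1(K)\to\pi_1(X)$ is bijective, $\wt X$ is $(k-1)$-connected, and $H_k(\wt X)$ is infinite cyclic with generator $\wt K\cong\sph^k$.

\begin{lem}\label{core}
Let $K$ be a core of $X$. Write a tubular neighborhood of $K$ as $V\times[0,1]$, where $V$ is a disc bundle over $K$, and let $C$ be its closed complement. Then $H_q(\wt X)$ is a stably free $\Lambda$-module. If it vanishes, then $C$ is an $h$-cobordism relative to the boundary between $V_0:=V\times\{0\}$ and $V_1:=V\times\{1\}$.
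\end{lem}
\begin{proof}
All of $V_i$, $\partial C$ and $C$ have the fundamental group of $X$. The pair $(C,\partial C)$ is $(q-1)$-connected, by excision in the universal cover. So is $(\partial C,V_i)$, because $\partial C$ is an $\sph^q$-bundle over $K$ and $V_i$ is a neighborhood of a section. Hence both pairs $(C,V_i)$ are $(q-1)$-connected. By duality, the homology and cohomology of $(C,V_0)$ with arbitrary coefficients are concentrated in degree $q$. So $H_q(\wt C,\wt V_0)$ is stably free \cite[Lem.2.3]{wa}.

By excision, $H_i(\wt C,\partial\wt C)=H_i(\wt X,\wt K)=H_i(\wt X)$ for $i=q,q+1$. Also $H_q(\partial\wt C,\wt V_0)=\Z$. The sequence of the triple becomes
$$
H_{q+1}(\wt X)\to\Z\to H_q(\wt C,\wt V_0)\to H_q(\wt X)\to0.
$$
The first map is intersection with $\wt K$, so it is onto by Poincar\'e duality. Thus $H_q(\wt C,\wt V_0)\cong H_q(\wt X)$, and likewise for $V_1$. Both assertions follow.
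\end{proof}

\begin{prop}\label{surgery}
Let $\Sigma\in\Theta_{2q}$ have $2$-power order. There is a closed framed manifold $X$ with a core such that $H_q(\wt X)=0$ and $\wt X$ is framed bordant to $\Sigma$, for some framing of $\Sigma$.
\end{prop}
\begin{proof}
The framings of $\Sigma$ give a coset of the image of $J$ in $\pi_n^s$, and this coset contains an element of $2$-power order. By (A) this element is $[\wt X]$ with $X$ framed null-bordant. By framed surgery over $\RP^\infty$ we may assume that $X$ is connected, that $\pi_1(X)=\Z/2$ and that $\wt X$ is $(q-1)$-connected. All later surgeries are also framed surgeries over $\RP^\infty$.

Let $w$ generate $H^1(X;\F)$. Let $H:=H_q(\wt X)=\pi_q(X)$, with its unimodular $T$-invariant intersection form $\br{\,,}$. Then $\lambda(a,b)=\br{a,b}+\br{a,Tb}T$. Choose a map $f:\RP^q\to X$ that is bijective on $\pi_1$. Its lift $\sph^q\to\wt X$ has a class $y\in H$ with $Ty=\epsilon y$, where $\epsilon:=(-1)^{q+1}$. Put $H^\pm:=\{a\in H:\ Ta=\pm a\}$.

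\step{Step 1.} We show: {\em there is $x\in H^\epsilon$ such that $\br{x,y}$ is odd}.

Suppose not. The sublattice $H^\epsilon$ is primitive and the form is unimodular. So there is $z\in H$ such that $y-2z$ is orthogonal to $H^\epsilon$. Then $y-2z\in H^{-\epsilon}$, and applying $1+\epsilon T$ gives $y=z+\epsilon Tz$. Changing $f$ on the top cell by $-z$ makes $y=0$. Then $f$ extends over $\RP^{q+1}$, so $w^{q+1}\neq0$. Since $w^{q-1}$ generates $H^{q-1}(X;\F)$, duality gives $w^{2q}\neq0$. But $w^{2q}=Sq^1w^{2q-1}=0$, because $X$ is orientable.

\step{Step 2. The case of even $q$.} We show: {\em one can choose $x$ with $\br{x,x}\equiv0\pmod4$}.

Let $f'$ be a perturbation of $f$ transverse to $f$. The number of intersection points of $f$ and $f'$ is even, because the Wu classes of $X$ vanish. Each of them gives two intersection points of the lifts. These two points are exchanged by $T$ and have the same sign. Hence $\br{y,y}\equiv0\pmod4$. Now $\br{x,x}$ is even and $\br{x+y,x+y}\equiv\br{x,x}+2\pmod4$. So one of $x$ and $x+y$ works.

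\step{Step 3. The case of odd $q$.} We show: {\em one can choose $x$ with $\mu(x)=0$}.

Let $\bar H:=H/2H$, and let $\pi:\bar H\to H_q(X;\F)$ be induced by the covering. The Serre spectral sequence of $\wt X\to X\to\RP^\infty$ gives the exact sequence
\begin{equation}\label{serre}
H_{q+1}(\RP^\infty;\F)\to\bar H/(1+T)\bar H\xrightarrow{\pi}H_q(X;\F)\to H_q(\RP^\infty;\F).
\end{equation}
So $H_q(X;\F)$ is spanned by $\pi(\bar H)$ and $[f]:=f_*[\RP^q]$. Modulo $2$,
\begin{equation}\label{down}
\pi a\cdot\pi b=\br{a+Ta,b},\qquad\pi a\cdot[f]=\br{a,y}.
\end{equation}
It follows that $\pi x$ is dual to $w^q$. Also $\pi y=0$.

Write $\mu=\mu_1+\mu_TT$. By (C), $\mu_1$ is the Kervaire form of $\wt X$, and $\mu_1(a)+\mu_T(a)$ is the value of $Q_X$ on the dual of $\pi a$. The Kervaire invariant of $\wt X$ is that of $\Sigma$, namely zero. So Lemma \ref{kerv} gives $\mu(x)=\mu_1(x)(1+T)$. Since $\pi y=0$, we also have $\mu(y)=\mu_1(y)(1+T)$. Moreover,
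$$
\mu(x+y)=\mu(x)+\mu(y)+(1+T).
$$
Thus one of $x$ and $x+y$ works, provided that $\mu_1(x)\mu_1(y)=0$.

Let $G$ be the orthogonal complement of $x$ and $y$ in $\bar H$, and let $G_0:=(1+T)G=(1+T)\bar H$. The form is skew and $T$-invariant, so $\br{a,Ta}=0$ for all $a$. Hence $\mu_1$ vanishes on $G_0$. The orthogonal complement of $G_0$ in $G$ consists of the $T$-invariant elements $a\in G$. By \eqref{down}, such an element satisfies $\pi a=0$. The kernel of $\pi$ in \eqref{serre} has at most two elements. It contains the class of $y$, which is non-zero because $\br{x,y}=1$ and $\br{x,G_0}=0$. As $\br{x,a}=0$, we conclude that $a\in G_0$.

So $G_0$ is a Lagrangian of $G$ on which $\mu_1$ vanishes. Therefore $\mu_1(x)\mu_1(y)$ is the Arf invariant of $\mu_1$, which is zero.

\step{Step 4. Creating a core.}
Replace $X$ by $X\#(\sph^q\times\sph^q)$, with standard hyperbolic basis $e_1,e_2$ for the new summand. Replace $x$ by $x+(1+\epsilon T)(e_1+ce_2)$, where $c:=-\br{x,x}/4$. Note that $c=0$ if $q$ is odd. Now $x\in H^\epsilon$ is primitive, $\br{x,y}$ is odd and $\mu(x)=0$. Do surgery on a sphere that represents $x$ and misses $f(\RP^k)$. Call the result $X_1$.

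The sphere has two disjoint lifts $S_1,S_2$, which we orient so that both represent $x$. The manifold $\wt X_1$ is $(k-1)$-connected, and $H_k(\wt X_1)=H_k(\wt X\setminus(S_1\cup S_2))$ is the cokernel of
$$
H\to\Z^2,\qquad a\mapsto(a\cdot S_1,\,a\cdot S_2).
$$
The image of this map is the diagonal, so $H_k(\wt X_1)\cong\Z$.

The lift of $f|_{\RP^k}$ bounds in $\wt X$ the image $\Delta$ of a hemisphere of $\sph^q$. Its class in $H_k(\wt X_1)$ is therefore, up to sign,
$$
\Delta\cdot S_1-\Delta\cdot S_2\equiv\br{y,x}\equiv1\pmod2.
$$
This class is non-zero, so $T$ acts on $H_k(\wt X_1)=\pi_k(X_1)$ by $(-1)^{k+1}$. Changing $f|_{\RP^k}$ on the top cell by $z\in\pi_k(X_1)$ adds $z+(-1)^{k+1}Tz=2z$ to the class. So we can make it a generator. By general position we obtain a core $K\subset X_1$.

\step{Step 5. Killing the middle homology.}
By Lemma \ref{core}, $H':=H_q(\wt X_1)$ is stably free. As $\wt X_1$ is $(q-2)$-connected, the Hurewicz map $\pi_q(X_1)\to H'$ is onto. Choose a $\Lambda$-linear section. Then $(\lambda,\mu)$ restricts to a quadratic form on $H'$, which is non-singular by Poincar\'e duality. We check with (B) that its class in $L_{2q}(\Lambda)$ vanishes.

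If $q$ is even, the two signatures are those of $\wt X_1$ and $X_1$. They vanish because these manifolds are framed. If $q$ is odd, $H_q(X_1;\F)$ injects into $H_q(X_1,K;\F)=H'\otimes_\Lambda\F$, and the spherical classes show that this map is onto. So the Arf invariant is the Kervaire invariant of $X_1$. It vanishes because $X_1$ is framed null-bordant.

After adding copies of $\sph^q\times\sph^q$, the form is hyperbolic. Do surgery on a basis of a Lagrangian, using spheres disjoint from $K$. This kills $H'$ and leaves the lower homology of the cover unchanged. The resulting manifold has the stated properties.
\end{proof}

\section{Proofs of the main results}\label{s5}

\subsection{A model over a projective space}
The next lemma is the only place where powers of $2$ are excluded.

\begin{lem}\label{model}
If $n=2k+2\geq6$ is not a power of $2$, there is a model over $\RP^k$ with $\nu_-\cong\R\oplus L$.
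\end{lem}
\begin{proof}
Squaring polynomials of degree at most $k$ in one variable defines $\rho:\RP^k\to\RP^{2k}\subset\RP^m$. Its complexification is an injective immersion, so $\rho$ is biregular onto a non-singular algebraic set $Y$. This set misses the hyperplane $\{g:\int_0^1g=0\}$ of $\RP^{2k}$. Hence we may assume $Y\subset\R^m$.

The normal bundle $\nu$ has rank $k+1$. So $\nu\otimes L$ has a nowhere zero section, and $\nu\cong L\oplus\nu'$. The bundle $\nu'$ has rank $k$ and total Stiefel--Whitney class $(1+w)^{-k-2}$, where $w=w_1(L)$. In particular $w_1(\nu')\neq w_1(\RP^k)$. The twisted Euler class of $\nu'$ therefore lies in a group $\Z/2$, and it equals
$$
w_k(\nu')=\binom{2k+1}{k}w^k.
$$
This binomial coefficient is even because $k+1$ is not a power of $2$. Hence there is an injective bundle map $\R\oplus L\to\nu$. Approximate it by a polynomial matrix and project to $\nu$. The image is an algebraic subbundle $\nu_-$, and we let $\nu_+$ be its orthogonal complement in $\nu$.
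\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
We use models in which $Y$ is a point. Then $E=\R^m=\nu_-\oplus\nu_+$. A diffeomorphism is symmetric as soon as it commutes with $\iota$ and has compact support disjoint from $\nu_+$. By Theorem \ref{real} it suffices to treat three cases, since $bP_{n+1}=0$ for even $n$.

\step{Case 1. Doubles.}
Take $\nu_-=\R^2$, so that $\iota$ preserves orientation. Write $\Sigma=\Sigma_\psi$, with $\psi$ supported in a ball disjoint from its image under $\iota$. Then $\psi\circ\iota\psi\iota$ is symmetric and represents $2\Sigma$.

\step{Case 2. The generator of $bP_{n+1}$ for $n\equiv3\pmod4$.}
Take $\nu_-=\R^4$, $\wt V:=\{1\leq|a|\leq2,\ |b|\leq1\}$ and $V:=\wt V/\iota\cong\RP^3\times D^{m-3}$. By (B) there is an element of $L_{n+1}(\Lambda)$ whose underlying integral form has signature $8$. By Wall's realization theorem \cite[Thm.5.8]{wa}, it is the obstruction of a normal bordism, relative to the boundary, from the identity of $V\times[0,1]$ to a homotopy equivalence $C\to V\times[0,1]$.

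By the $s$-cobordism theorem, $C$ is $V\times[0,1]$ with the top face reparametrized by a diffeomorphism that is the identity near $\partial V$. The lift of this diffeomorphism to $\wt V$ extends by the identity to a symmetric diffeomorphism $\psi$. Lift the normal bordism to the double cover, and extend it by a product over $\sph^n\setminus(\wt V\times[0,1])$. We get a stably parallelizable bordism of signature $8$ from $\sph^n$ to $\pm\Sigma_\psi$. So $\Sigma_\psi$ generates $bP_{n+1}$ \cite{km}.

\step{Case 3. The Kervaire sphere, $n=4j+1$.}
Take $\nu_-=\R^m=\C^j\times\C^j$. Let $\vartheta:[0,\infty)\to\R$ be smooth, equal to $0$ near $0$ and to $2\pi$ near infinity. Let $\beta(x)\in U(j)$ multiply the line $\C x$ by $\exp(i\vartheta(|x|))$ and fix its orthogonal complement. Up to sign, $\beta$ is the characteristic map of $U(j+1)\to\sph^{2j+1}$ \cite[\S24]{st}. So its image in $\pi_{2j}(SO(2j+1))$ classifies $T\sph^{2j+1}$.

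Let $\psi$ be the commutator of $(x,y)\mapsto(x,\beta(x)y)$ and $(x,y)\mapsto(\beta(y)x,y)$. It is supported in a product of two compact annuli. It commutes with $\iota=-\id$, because $\beta(-x)=\beta(x)$. By Milnor's plumbing pairing \cite{mi,la}, $\Sigma_\psi$ is the boundary of the plumbing of two tangent disc bundles of $\sph^{2j+1}$. This is the Kervaire sphere, which generates $bP_{n+1}$.\qed

\subsection{Proof of Theorem \ref{thm1}}
Write $n=2q=2k+2$. By Theorem \ref{thm2} it suffices to treat $\Sigma\in\Theta_n$ of $2$-power order. We use the model of Lemma \ref{model}. Its total space $E$ is framed by $TY\oplus\nu=Y\times\R^m$. Up to homotopy, this is the framing induced by the embeddings $e\circ\delta_t$ with $t>0$.

\step{Step 1. A framed double cover inside the model.}
Identify $\nu_-$ isometrically with $\R\oplus iL$, which is a bundle of fields isomorphic to $\C$. Define
$$
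\gamma:E\to E,\qquad(\Pi,a,b)\mapsto(\Pi,a^2+1,b).
$$
Let $V:=\{|a|^2+|b|^2\leq1/4\}$ and $\wt V:=\gamma^{-1}(V)$. On $\wt V$ the element $a$ is never real. The map $\gamma:\wt V\to V$ is a double cover with deck transformation $\iota$. Over the zero section it is the unit sphere bundle of $L$, so it is the universal cover.

For a suitable splitting of $TE$, the derivative of $\gamma$ is multiplication by $2a$ on $\nu_-$ and the identity on $TY\oplus\nu_+$. On $\wt V$ the segment from $2a$ to $1$ avoids zero. Hence: {\em the framing of $\wt V$ lifted from $V$ is homotopic to its framing as a subset of $E$}.

Let $\chi$ be a diffeomorphism of $V$ that is the identity near $\partial V$. As $\partial\wt V$ is connected, $\chi$ has a lift that is the identity near $\partial\wt V$. Extend this lift by the identity to a diffeomorphism $\wt\chi$ of $E$. Then: {\em $\wt\chi$ is symmetric}. Indeed, it commutes with $\iota$. On $\wt V$ the normalized imaginary part $\sigma$ of $a$ is a unit section of $L$ with $\sigma\circ\iota=-\sigma$. We define $J_p$ by $\sigma(p)\mapsto\sigma(\wt\chi(p))$ on $\wt V$, and as the identity elsewhere.

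\step{Step 2. The gluing diffeomorphism.}
Let $X$ and its core $K$ be given by Proposition \ref{surgery}. The framings give a stable isomorphism between the normal bundle of $K$ and $\nu\oplus\R$. Both bundles have rank $k+2$, so it is homotopic to the stabilization of a bundle isomorphism. Thus $K$ has a tubular neighborhood $V\times[0,1]$ on which, after a homotopy, the framing of $X$ is the product framing.

Let $C$ be its closed complement. By Lemma \ref{core} and the $s$-cobordism theorem, there is a diffeomorphism $C\to V\times[0,1]$ that is the identity on $V_0\cup(\partial V\times[0,1])$. On $V_1$ it restricts to a diffeomorphism $\chi$ of $V$, which we may take to be the identity near $\partial V$. In other words, $X$ is an open book in the sense of Winkelnkemper \cite{wi}, with page $V$ and monodromy $\chi$.

\step{Step 3. Identification of the twisted sphere.}
Embed $B:=\wt V\times[0,1]$ in $\R^m\times\R\subset\sph^n$ by $(e\circ\delta_t)\times\id$, with $t>0$ small. Give $\sph^n$ its bounding framing and put $B':=\sph^n\setminus\Int B$. By {\sc Step 1} we may assume that $\sph^n=B\cup B'$ and $\wt X=B\cup\wt C$ induce the same framing on $B$. So $B'\cup(-\wt C)$ is a closed framed manifold, and in $\pi_n^s$ we have
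$$
[B'\cup(-\wt C)]=[B'\cup B]-[B\cup\wt C]=-[\wt X].
$$
The manifold $B'\cup(-\wt C)$ is obtained by cutting $\sph^n$ along $\wt V\times\{1\}$ and regluing by $\wt\chi$. So it is $\pm\Sigma_{\wt\chi}$. Since $n$ is even, $\Theta_n\to\pi_n^s/\operatorname{Im}J$ is injective \cite{km}. Hence $\Sigma=\pm\Sigma_{\wt\chi}$, and $\Sigma\in\Aa_n$ by Theorem \ref{real}.\qed

\subsection{Proof of Theorem \ref{thm3}}
By \eqref{sum}, $M$ is diffeomorphic to $N_f$ for an admissible polynomial germ $f$ and an analytic chart of $N$. Since $f$ is a local analytic diffeomorphism off the origin, $N_f$ is an analytic manifold. By the Morrey--Grauert theorem, $M$ is analytically diffeomorphic to $N_f$. Composing with the identity $N_f\to N$ gives an analytic homeomorphism $g:M\to N$ with no critical point outside one point $p$.

Now suppose that $M$ and $N$ are Nash. By \L ojasiewicz's inequality, the least singular value of $D_xg$ is at least $c|x-p|^l$, for some $c>0$ and some integer $l\geq1$. Choose a polynomial map $G$ that has the same $l$-jet as $g$ at $p$ and is close to $g$ in the $C^{l+1}$ norm on $M$. Then
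$$
|G-g|+\|D(G-g)\|\leq\eta|x-p|^l,
$$
with $\eta$ as small as we wish. Compose $G$ with a Nash tubular retraction onto $N$ \cite[Cor.8.9.5]{bcr}. We obtain a Nash map $g':M\to N$ that is homotopic to $g$ and has no critical point other than $p$.

The fiber of $g'$ through $p$ is semialgebraic and discrete off $p$, so it is finite. Over $N\setminus\{g'(p)\}$ the map $g'$ is a finite covering. A punctured ball around $g'(p)$ is simply connected, and connected neighborhoods of $p$ remain connected when $p$ is removed. Hence $g'$ is a local homeomorphism at $p$ too. So $g'$ is a covering. It is bijective on $\pi_1$, so it is a homeomorphism.\qed

\section{Applications of the main results}\label{s6}

\begin{proof}[Proof of Corollary \ref{cor1}]
Recall that $\varphi\leq\varphi_c\leq\varphi_\omega$. So $\varphi_c=\infty$ implies $\varphi_\omega=\infty$. If $\varphi_c=0$, then $\varphi_\omega=0$, because an analytic map that is $C^1$ close to a submersion is a submersion.

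Suppose $0<\varphi_c<\infty$. By Funar's theorem, $M\cong M'\#\Sigma$, where $M'$ is a smooth fiber bundle over $N$. Give $M'$ an analytic structure and approximate the projection by an analytic submersion. By Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} there is an analytic homeomorphism $M\to M'$ with at most one critical point. The composition shows that $\varphi_\omega\leq1\leq\varphi_c$.

The last assertion holds because $\varphi=\varphi_c$ when $n-p\leq2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
By Theorem \ref{thm2} there is an admissible polynomial germ $f$ on $\R^7$ with $\Sigma(f)\neq0$. Let $D$ be a small closed ball centered at the origin. Suppose that $g$ is $C^1$ close to $f$ on $D$ and has nowhere vanishing Jacobian. Then $g|_{\partial D}$ is an embedding isotopic to $f|_{\partial D}$. Counting degrees, each point inside $g(\partial D)$ has one preimage and each point outside has none. Since $g$ is open on $\Int D$, it embeds $D$. Lemma \ref{germs}(ii) then gives $\Sigma(f)=0$, a contradiction.
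\end{proof}

\end{document}
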